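\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\om}{\omega}
\newcommand{\delbar}{\overline{\partial}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Invariant cycles in symplectic Lefschetz fibrations]{The invariant cycle theorem fails for symplectic Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monodromy invariant cohomology class on the fiber of a projective family extends to the total space, by Deligne's invariant cycle theorem. Lalonde, McDuff and Polterovich proved the symplectic analogue for fibrations over the sphere without singular fibers. We show that it is false once nodal fibers are allowed, in every even dimension from six on, and we determine exactly the degrees in which it can fail. The examples are Donaldson hypersurfaces in flat surface bundles over projective varieties.
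\end{abstract}

\maketitle

\section{Introduction}

Let $(P^{2n},\om)$ be a closed connected symplectic manifold, and let
$$F\stackrel{\iota}{\hookrightarrow}P\stackrel{f}{\longrightarrow}S^2$$
be a symplectic Lefschetz fibration with regular fiber $F$ (see Definition \ref{def:LF}). Cohomology has rational coefficients unless we say otherwise. We are concerned with the following statement, one for each degree $d$.

\medskip
\begin{itemize}
\item[\textbf{(IC$_d$)}:] \emph{Every class in $H^d(F)$ that is fixed by the monodromy is the restriction of a class in $H^d(P)$.}
\end{itemize}
\medskip

Two theorems, with very different proofs, speak in its favor. The first comes from Hodge theory and was preceded by the work of Blanchard \cite{Bl}.

\begin{theorem}[Deligne \cite{De}, Th\'eor\`eme 4.1.1]\label{thm:deligne}
If $P$ is a projective manifold and $f$ is holomorphic, then \textup{(IC$_d$)} holds for all $d$.
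\end{theorem}

The second needs no hard Lefschetz property. It rests on Seidel's observation \cite{Se} that the count of pseudo-holomorphic sections of a Hamiltonian fibration is invertible in quantum homology.

\begin{theorem}[Lalonde--McDuff--Polterovich \cite{LMP}, McDuff \cite{M}]\label{thm:LMP}
If $f$ has no critical points, then \textup{(IC$_d$)} holds for all $d$.
\end{theorem}

Theorem \ref{thm:LMP} has since been extended to other bases \cite{LM}, \cite{K}, \cite{BPX} and to integer coefficients \cite{AMS}, \cite{BX}. All these results concern locally trivial fibrations. In \cite[\S6]{LM0}, Lalonde and McDuff ask how far such splitting results survive when the structure group is no longer connected. Lefschetz fibrations are the basic symplectic families with nontrivial monodromy, and one is led to the question whether the two theorems have a common generalization: \emph{does \textup{(IC$_d$)} hold for every symplectic Lefschetz fibration over $S^2$?}

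We do not know of a place where the question is recorded in exactly this form. The answer is positive in dimension four, for elementary reasons. For the fibrations obtained by blowing up Donaldson's pencils \cite{D2}, it is positive below the middle degree, by the Lefschetz hyperplane theorem. To our knowledge the general case was undecided in every dimension above four. Our main result gives a negative answer in all of them.

\begin{theorem}\label{thm:main}
For every $n\geq 3$ there is a symplectic Lefschetz fibration $f:(P^{2n},\om)\to S^2$ for which \textup{(IC$_d$)} fails in every degree $d$ with $2\leq d\leq 2n-3$. Moreover, $[\om]$ vanishes on $\pi_2(P)$.
\end{theorem}

The last assertion shows that the failure is not caused by the bubbling of spheres. Note also that the monodromy acts trivially on $H^d(F)$ for $d\neq n-1$. In those degrees the theorem says that the restriction map is not onto, although no monodromy is visible in cohomology. The range of degrees cannot be enlarged:

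\begin{cor}\label{cor:sharp}
Let $n\geq 2$ and $0\leq d\leq 2n-2$. Then \textup{(IC$_d$)} holds for all symplectic Lefschetz fibrations of dimension $2n$ if and only if $d\in\{0,1,2n-2\}$.
\end{cor}

For a projective Lefschetz fibration with $n\geq 2$, the decomposition theorem \cite{BBD} splits the derived direct image of the constant sheaf. This has no symplectic counterpart either.

\begin{cor}\label{cor:leray}
For the fibrations of Theorem \ref{thm:main}, the rational Leray spectral sequence does not degenerate at $E_2$. In particular, $Rf_*\Q$ is not the direct sum of its shifted cohomology sheaves.
\end{cor}

Let us describe the construction. Write $u\in H^2(P)$ for the class Poincar\'e dual to $F$. It suffices to find classes that are nonzero on $F$ and annihilated by $u$. We start from a projective Lefschetz fibration $S\to\C P^1$ whose fiber class is a sum of products $a_i\cup b_i$ of classes of degree one. It is cut out in a join of two varieties, following the method by which Sommese and Van de Ven \cite{SV}, Campana \cite{Ca}, and Carlson and Toledo \cite{CT} obtained projective manifolds with Heisenberg fundamental group. Over $S$ we then build a flat surface bundle, symplectic as in Thurston's construction \cite{T}, which carries a class $y$ of degree one with $y\cup b_i=0$ for all $i$. Thus $y\cup u=0$. This is the step that leaves the K\"ahler category. The resulting map to $\C P^1$ is singular along curves, and we restore isolated nodes by passing to a hypersurface, using the estimated transversality of Donaldson and Auroux.

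The examples have infinite fundamental group. We do not decide whether \textup{(IC$_d$)} can fail when $F$ is simply connected.

Section 2 collects the definitions and the results we quote. The construction and the proofs occupy Section 3.

\section{Framework and tools}

\subsection{Symplectic Lefschetz fibrations}
We identify $S^2$ with $\C P^1$ and assume throughout that $n\geq2$.

\begin{defn}\label{def:LF}
A \emph{symplectic Lefschetz fibration} on a closed connected symplectic manifold $(P^{2n},\om)$ is a smooth map $f:P\to S^2$ such that:
\begin{itemize}
\item $f$ has finitely many critical points, and they lie in distinct fibers;
\item near each critical point, $P$ has a complex structure tamed by $\om$ for which $f$ is holomorphic and the critical point is nondegenerate;
\item at every regular point, $\om$ is nondegenerate on $\ker df$.
\end{itemize}
\end{defn}

By the holomorphic Morse lemma, $f=z_1^2+\dots+z_n^2$ in suitable charts at the critical points. Some authors ask that $\om$ be K\"ahler in these charts. This can be arranged by deforming $\om$ locally through taming forms, and it has no effect on (IC$_d$).

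Let $F=f^{-1}(t_0)$ be a regular fiber and let $D$ be a small open disc about $t_0$. Put $P_+=f^{-1}(S^2\setminus D)$. Using a trivialization over $\overline D$, we also view $F$ as a fiber of $P_+$. We recall three facts of Picard--Lefschetz theory (see \cite{La}).

First, $P_+$ is homotopy equivalent to $F$ with one $n$-cell attached along each vanishing cycle. In particular $F$ is connected, and
\begin{equation}\label{eq:cells}
H^d(P_+,F)=0\qquad\text{for } d\neq n.
\end{equation}
Second, the monodromy acts trivially on $H^d(F)$ for $d\neq n-1$. On $H^{n-1}(F)$, the monodromy about a critical value with vanishing cycle $v$ is
\begin{equation}\label{eq:PL}
x\longmapsto x\pm\langle x,v\rangle\, PD(v),
\end{equation}
with a sign depending only on $n$. Third, the Thom isomorphism turns the exact sequence of the pair $(P,P_+)$ into
\begin{equation}\label{eq:gysin}
H^d(P)\longrightarrow H^d(P_+)\stackrel{\delta}{\longrightarrow}H^{d-1}(F)\stackrel{\iota_!}{\longrightarrow}H^{d+1}(P).
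\end{equation}
Here $\iota_!\iota^*Y=Y\cup u$, where $u$ is the pull-back of the positive generator of $H^2(S^2;\Z)$.

\begin{lem}\label{lem:criterion}
Let $f:P^{2n}\to S^2$ be a symplectic Lefschetz fibration.
\begin{enumerate}
\item[(a)] \textup{(IC$_d$)} holds for $d=0$, $1$ and $2n-2$.
\item[(b)] Let $1\leq j\leq n-2$, and suppose that $Y\in H^j(P)$ satisfies $\iota^*Y\neq0$ and $Y\cup u=0$. Then \textup{(IC$_d$)} fails for $d=j+1$ and for $d=2n-2-j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The groups $H^0(F;\R)$ and $H^{2n-2}(F;\R)$ are spanned by the restrictions of $1$ and $[\om]^{n-1}$. Now let $x\in H^1(F)$ be invariant. It extends to a class $\tilde x$ on $P_+$. For $n\geq3$ this follows from \eqref{eq:cells}, and for $n=2$ it follows from \eqref{eq:PL}, which forces $x$ to vanish on every vanishing cycle. The map $\iota_!$ is injective on $H^0(F)$, because $\int_Pu\cup[\om]^{n-1}\neq 0$. Hence $\delta\tilde x=0$, and $\tilde x$ extends to $P$.

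(b) We have $\iota_!\iota^*Y=0$, so $\iota^*Y=\delta\tilde x$ for some $\tilde x\in H^{j+1}(P_+)$. The restriction $x$ of $\tilde x$ to $F$ is invariant. Since $j+1<n$, \eqref{eq:cells} shows that $\tilde x$ is the only extension of $x$ to $P_+$. If $x$ extended to $P$, so would $\tilde x$, and this contradicts $\delta \tilde x\neq0$.

By Poincar\'e duality there is $x'\in H^{2n-2-j}(F)$ with $\int_F\iota^*Y\cup x'\neq0$. This class is invariant because $2n-2-j\geq n$. If $x'=\iota^*X$, the integral would equal $\int_PY\cup X\cup u=0$. So $x'$ does not extend.
\end{proof}

\subsection{Linear sections of quasi-projective manifolds}
We use the following form of the Lefschetz hyperplane theorem.

\begin{theorem}[Goresky--MacPherson \cite{GM}, Part II, \S1.2]\label{thm:GM}
Let $X\subset\C P^N$ be a connected smooth locally closed subvariety of dimension $p$. Let $H$ be a general linear subspace of codimension $q\leq p$. Then the pair $(X,X\cap H)$ is $(p-q)$-connected.
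\end{theorem}

By the Veronese embedding, the same holds for the intersection of $X$ with $q$ general quadrics.

\subsection{Asymptotically holomorphic sections}
Let $(M,\Omega)$ be a closed symplectic manifold with integral symplectic class and a compatible almost complex structure $J$. Let $L\to M$ be a Hermitian line bundle with a connection of curvature $-2\pi i\Omega$. When we deal with sections of $L^k$, all norms and distances refer to the rescaled metric $k\Omega(\cdot,J\cdot)$. The word \emph{uniform} means independent of $k$ and of the point considered, for $k$ large.

A sequence $s=(s_k)$ of sections of $L^k$ is \emph{asymptotically holomorphic} if $s$ and each of its covariant derivatives is uniformly bounded, while $\delbar s$ and each of its derivatives is $O(k^{-1/2})$. A section of a vector bundle is \emph{$\eta$-transverse} at a point if either its norm there is at least $\eta$, or its derivative has a right inverse of norm less than $\eta^{-1}$. It is \emph{uniformly transverse} on a set if this holds at all points of the set for a uniform $\eta>0$. We quote four results.

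\begin{itemize}
\item[(D1)] \emph{Peak sections} (\cite[\S2]{D1}, \cite[\S2]{A2}). About each $x\in M$ there are Darboux coordinates $z_i$, unitary at $x$, that are holomorphic up to $O(k^{-1/2})$ on balls of fixed radius. They may be changed by any unitary transformation. There is an asymptotically holomorphic section $s_x$ that is uniformly bounded below on the unit ball about $x$. The sections $s_x$ and $z_is_x$ are asymptotically holomorphic and have Gaussian decay away from $x$.

\item[(D2)] \emph{Local transversality} (\cite[Theorem 12]{D2}; see also \cite{A3}). Let $B^+\subset\C^p$ be a ball slightly larger than the unit ball $B$. There is an exponent $e$, depending only on the dimensions, with the following property. Let $\delta>0$ be small and put $\eta(\delta)=\delta\log(1/\delta)^{-e}$. If $h:B^+\to\C^q$ satisfies $|h|\leq1$ and $\|\delbar h\|_{C^1}\leq\eta(\delta)$, then $h-v$ is $\eta(\delta)$-transverse on $B$ for some $v\in\C^q$ with $|v|\leq\delta$.

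\item[(D3)] \emph{Globalization} (\cite[Proposition 3]{A1}, \cite[Theorem 3.2]{A2}). Let $\mathcal P(\eta,x)$ be a condition on the $2$-jet of a section at $x$. Assume that after a perturbation of $C^2$-size $\epsilon$, the condition $\mathcal P(\eta,x)$ gives way to $\mathcal P(\eta-C\epsilon,x)$, with $C$ uniform. Assume also that for every asymptotically holomorphic $s$, every $x$ and every small $\delta$, one can achieve $\mathcal P(c\,\eta(\delta),\cdot)$ on a ball of uniform radius about $x$, with $c>0$ uniform, by adding to $s$ an asymptotically holomorphic section of size $O(\delta)$ with Gaussian decay away from $x$. Then every asymptotically holomorphic sequence has arbitrarily small asymptotically holomorphic perturbations that satisfy $\mathcal P(\eta,x)$ at all $x$, for a uniform $\eta>0$.

\item[(D4)] \emph{Hyperplane theorem} (\cite[Proposition 39]{D1}). If $s$ is asymptotically holomorphic and uniformly transverse on $M$, then for $k$ large $s^{-1}(0)$ is a symplectic submanifold, and the pair $(M,s^{-1}(0))$ is $(\frac12\dim M-1)$-connected.
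\end{itemize}

\section{Proofs of the results}

Fix $n\geq3$ and a point $t_0\in\C P^1$. All the results of the introduction will be deduced from the following statement.

\begin{theorem}\label{thm:precise}
There is a symplectic Lefschetz fibration $f:(P^{2n},\om)\to S^2$, with $[\om]$ vanishing on $\pi_2(P)$, that has the following property. For each $j$ with $1\leq j\leq n-2$, there is a class $Y_j\in H^j(P)$ with $\iota^*Y_j\neq0$ and $Y_j\cup u=0$.
\end{theorem}

The construction takes three propositions. We often use the same symbol for a cohomology class and its pull-backs.

Let $B\subset\PP(V_2)$ be an abelian variety of dimension $n$, and embed $B\times\C P^1$ in $\PP(V_1)$, where $V_1=V_2\otimes\C^2$, by the Segre map. Set
$$E=\big\{[v_1:v_2]\in\PP(V_1\oplus V_2)\ :\ v_1\neq0,\ v_2\neq0,\ [v_1]\in B\times\C P^1,\ [v_2]\in B\big\}.$$
This is a $\C^*$-bundle over $B\times\C P^1\times B$, of complex dimension $2n+2$. Its closure is obtained by adding one copy of $B\times\C P^1$ and one copy of $B$.

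Put $A=B\times B$. Let $h_1,h_2\in H^2(A;\Z)$ be the hyperplane classes of the two factors, and let $c=h_2-h_1$. Over $E$, the projections $[v_1:v_2]\mapsto v_i$ identify the tautological line bundle with the pull-backs of those of $\PP(V_1)$ and $\PP(V_2)$. So the hyperplane class of $E$ equals both $h_1+u$ and $h_2$, and therefore
\begin{equation}\label{eq:uc}
u=c\quad\text{in } H^2(E;\Z).
\end{equation}
The fiber $E_0$ of $E$ over $t_0$ is a $\C^*$-bundle over $A$ with Chern class $\pm c$.

\begin{prop}\label{prop:S}
Let $S$ be the intersection of $E$ with $n+2$ general quadrics, and let $g:S\to\C P^1$ be the projection. Then $S$ is a connected projective manifold of dimension $n$, and all critical points of $g$ are nondegenerate. The value $t_0$ is regular, and with $S_0=g^{-1}(t_0)$ the pair $(E_0,S_0)$ is $(n-1)$-connected.
\end{prop}

\begin{proof}
The boundary $\overline E\setminus E$ has dimension $n+1$, so $n+2$ general quadrics have no common zero on it. Hence $S$ is projective. By Bertini's theorem $S$ and $S_0$ are smooth, of dimensions $n$ and $n-1$, and $t_0$ is a regular value. The assertions about connectivity follow from Theorem \ref{thm:GM}, applied to $E$ and to $E_0$.

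The projection $E\to\C P^1$ is a submersion, and quadrics realize all $2$-jets at each point $x\in E$. Consider the $2$-jets at $x$ of $(n+2)$-tuples whose zero set is smooth of dimension $n$ at $x$ and has $x$ as a degenerate critical point of the projection. Vanishing at $x$ imposes $n+2$ conditions, criticality imposes $n$ more, and degeneracy one more. These jets thus have codimension $2n+3>\dim E$, so a general tuple has no such point.
\end{proof}

Let $\om_S$ be the restriction to $S$ of the Fubini--Study form, normalized so that $[\om_S]=h_2$. Put $r=2n$. By the normal form of integral alternating forms, $H^1(A;\Z)$ has a basis $a_1,\dots,a_r,b_1,\dots,b_r$ such that
\begin{equation}\label{eq:c}
c=\sum_{i=1}^r m_i\,a_i\cup b_i,\qquad m_i\in\Z.
\end{equation}

A flat surface bundle whose holonomy preserves an area form carries a closed $2$-form $\tau$. In each flat trivialization, $\tau$ is the pull-back of the area form of the fiber.

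\begin{prop}\label{prop:N}
There are a closed surface $\Sigma$ of genus $r+1$, a flat bundle $\Sigma\hookrightarrow N\to A$ with area preserving holonomy, and a class $y\in H^1(N)$, such that:
\begin{enumerate}
\item[(i)] the class $[\tau]$ is integral;
\item[(ii)] the holonomy is trivial along every loop on which $b_1,\dots,b_r$ vanish;
\item[(iii)] $y|_\Sigma\neq0$, and $y\cup b_i=0$ in $H^2(N)$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
For $1\leq i\leq r$, glue two pairs of pants along two of their boundary circles, denoted $\alpha_i$ and $\gamma_i$. This gives a torus with two boundary components. Glue these $r$ tori in a cycle to obtain $\Sigma$, and let $\alpha_0$ be one of the circles used in this last gluing. With suitable orientations,
$$[\alpha_0]=[\alpha_i]+[\gamma_i]\qquad(1\leq i\leq r).$$
The complement of $\alpha_0\cup\alpha_1\cup\dots\cup\alpha_r$ is connected, so the classes of these curves are linearly independent.

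Choose an area form giving each pair of pants area one. About each $\alpha_i$ and $\gamma_i$, $i\geq1$, choose a thin collar with coordinates $(p,\theta)\in(-\epsilon,\epsilon)\times\R/\Z$ and area form $dp\wedge d\theta$. In this collar, define the Dehn twist by $T(p,\theta)=(p,\theta+\chi(p))$. Here $\chi$ increases from $0$ to $1$, and $\chi'$ is even with compact support. The area preserving maps
$$\psi_i=T_{\alpha_i}T_{\gamma_i}^{-1}$$
have disjoint supports, so they commute. Let $N$ be the flat bundle with holonomy $\lambda\mapsto\prod_i\psi_i^{\,b_i(\lambda)}$ for $\lambda\in\pi_1(A)$. Property (ii) is then clear.

On each pair of pants the area form has a primitive with integral periods along the three boundary circles. Gluing these, we obtain a prequantum line bundle on $\Sigma$ with trivial holonomy along all the cutting circles. In each collar it has a trivialization in which the connection form is $-2\pi i\,p\,d\theta$. Now
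$$T^*(p\,d\theta)-p\,d\theta=p\chi'(p)\,dp$$
has a compactly supported primitive, since $\chi'$ is even. So each twist lifts to an automorphism of the line bundle that preserves the connection and is the identity outside the collar. These lifts commute. The line bundle therefore descends to $N$ with curvature $-2\pi i\tau$, which proves (i).

Represent $PD(\alpha_0)$ by a closed $1$-form supported near $\alpha_0$, away from the collars. This form is invariant under the $\psi_i$, so it defines a class $y\in H^1(N)$ with $y|_\Sigma=PD(\alpha_0)\neq0$. A point of $\Sigma$ outside the collars and outside the support of the form gives a section of $N\to A$ on which $y$ vanishes.

Choose $e_i\in H^1(\Sigma)$ with $\langle e_i,\alpha_0\rangle=0$ and $\langle e_i,\alpha_l\rangle=\delta_{il}$ for $l\geq1$. Then $\langle e_i,\gamma_l\rangle=-\delta_{il}$, and the Picard--Lefschetz formula gives
$$\psi_l^*e_i-e_i=\pm\,\delta_{il}\big(PD(\alpha_l)+PD(\gamma_l)\big)=\pm\,\delta_{il}\,y|_\Sigma .$$
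Hence the cocycle $\lambda\mapsto b_i(\lambda)\,y|_\Sigma$ is the coboundary of $\pm e_i$.

In the Leray--Serre spectral sequence of $N\to A$, the class $y\cup b_i$ has filtration at least one. Its image in $E_\infty^{1,1}\subset H^1(A;H^1(\Sigma))$ is represented, up to sign, by this cocycle, so it is zero. Thus $y\cup b_i$ is pulled back from $A$. It vanishes on the section, and therefore it is zero.
\end{proof}

Let $\pi:M\to S$ be the pull-back of $N$ under $S\to A$. It is a closed connected manifold of real dimension $2n+2$, and
$$\Omega=\pi^*\om_S+\tau$$
is an integral symplectic form, being a product form in flat trivializations. Define $J$ on the horizontal distribution by lifting the complex structure of $S$, and on $\ker d\pi$ by choosing any complex structure compatible with $\tau$. Then $J$ is compatible with $\Omega$, and both $\pi$ and
$$G=g\circ\pi:M\to\C P^1$$
are $J$-holomorphic. The critical set $Z$ of $G$ is a finite union of fibers of $\pi$. Both $Z$ and $M_0=G^{-1}(t_0)$ are $J$-complex submanifolds, and they are disjoint.

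\begin{prop}\label{prop:P}
There is a connected symplectic submanifold $P\subset M$ of real codimension two with the following properties. The map $G|_P$ satisfies Definition \ref{def:LF}, except that several critical points may lie in one fiber. The value $t_0$ is regular, and with $F=P\cap M_0$ the pair $(M_0,F)$ is $(n-1)$-connected.
\end{prop}

\begin{proof}
We obtain $P$ as the zero set of an asymptotically holomorphic section $s$ of $L^k$, for $k$ large. Write $Z_\rho$ for the $\rho$-neighborhood of $Z$ in the rescaled metric.

\smallskip\noindent\emph{Step 1: transversality along $Z$ and $M_0$.}
Let $Q=Z\cup M_0$ and $x\in Q$. In coordinates on $Q$ as in (D1), the function $(s/s_x)|_Q$ is holomorphic up to $O(k^{-1/2})$. Subtracting a multiple of $s_x$ from $s$ changes this function by a constant. So (D2) provides the local perturbations required in (D3), and we obtain a sequence $s$ whose restriction to $Q$ is uniformly transverse.

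The second derivatives of $s$ are uniformly bounded. Hence there are uniform constants $\rho,\eta>0$ such that
\begin{equation}\label{eq:nearZ}
|s|\geq\eta\quad\text{or}\quad\big|\partial s|_{\ker d\pi}\big|\geq\eta\qquad\text{at each point of } Z_{2\rho}.
\end{equation}
We fix $\rho$. All later perturbations are taken so small that \eqref{eq:nearZ} and uniform transversality on $M_0$ persist, with smaller constants.

\smallskip\noindent\emph{Step 2: transversality of the vertical jet.}
On $M\setminus Z$ let $W=\ker dG$, a $J$-complex subbundle of rank $n$ containing $\ker d\pi$. Consider the section
$$\mathbf{j}s=\big(s,\ \partial s|_W\big)$$
of the bundle $L^k\oplus(W^*\otimes L^k)$, which has rank $n+1$. We claim that $\mathbf js$ can be made uniformly transverse outside $Z_\rho$.

Let $x\notin Z_\rho$. Choose the coordinates of (D1) so that $dz_1,\dots,dz_n$ restrict to a unitary coframe of $W_x$. Let $w$ be the composition of $G$ with a standard affine coordinate centered at $G(x)$, multiplied by a constant so that $|dw|=1$ at $x$.

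The critical points of $g$ are nondegenerate, so $|dG|\geq C^{-1}\rho\,k^{-1}$ at $x$ in the rescaled metric. On the other hand $|\nabla^lG|=O(k^{-l/2})$. Hence all derivatives of $w$ are uniformly bounded near $x$. It follows that $(z_1,\dots,z_n,w)$ is a chart on a ball of uniform radius about $x$, with uniform bounds on the chart and its inverse. Its complex structure $J_x$ differs from $J$ by $O(k^{-1/2})$ in every $C^l$ norm, and $W=\ker dw$.

On this ball write $s=\varphi\,s_x$ and $\varphi_i=\partial\varphi/\partial z_i$, and set
$$h=\Big(\varphi-\sum_{i=1}^n z_i\varphi_i,\ \varphi_1,\ \dots,\ \varphi_n\Big).$$
The map $h$ is uniformly bounded and is holomorphic up to $O(k^{-1/2})$. Up to an error $O(k^{-1/2})$ in $C^1$, the section $\mathbf js$ is obtained from $h$ by a bundle isomorphism that is uniformly bounded, together with its inverse and its derivative. So transversality of $h$ implies transversality of $\mathbf js$, with the loss of a uniform factor.

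Replacing $s$ by $s-(v_0+\sum_i v_iz_i)s_x$ replaces $h$ by $h-(v_0,\dots,v_n)$. After rescaling the ball and $h$ by uniform factors, (D2) again provides the local perturbations. We apply (D3) to the condition that either $x\in Z_\rho$ or $\mathbf js$ is $\eta$-transverse at $x$, and the claim follows.

\smallskip\noindent\emph{Step 3: holomorphic models.}
Let $\Delta$ be the zero set of $\mathbf js$. By \eqref{eq:nearZ}, it does not meet $Z_{2\rho}\setminus Z$. The rank of the bundle equals the complex dimension of $M$. So Step 2 and the inverse function theorem show that the points of $\Delta$ are uniformly separated. They also show that for each fixed $\epsilon>0$, the norm $|\mathbf js|$ is uniformly bounded below outside $Z_{2\rho}$ and the $\epsilon$-neighborhood of $\Delta$.

At $x\in\Delta$, the functions $\varphi,\varphi_1,\dots,\varphi_n$ vanish up to $O(k^{-1/2})$. Their complex Jacobian determinant is therefore
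$$\pm\frac{\partial\varphi}{\partial w}\,\det\Big(\frac{\partial^2\varphi}{\partial z_i\partial z_l}\Big)+O(k^{-1/2}).$$
By Step 2, both factors are uniformly bounded below at $x$. Choose a uniform $\epsilon>0$ such that this remains true on the balls of radius $3\epsilon$ about the points of $\Delta$. We also take $\epsilon$ so small that these balls are disjoint and lie in the charts.

Solving the $\delbar$-equation on such a ball, we find a $J_x$-holomorphic function $\widehat\varphi$ that differs from $\varphi$ by $O(k^{-1/2})$ in every $C^l$ norm on the ball of radius $2\epsilon$. With a fixed cut-off function, we change $s$ inside this smaller ball so that $s=\widehat\varphi\,s_x$ on the ball of radius $\epsilon$. The change is $O(k^{-1/2})$ with all derivatives. So the new sequence is asymptotically holomorphic and retains all the uniform lower bounds above.

\smallskip\noindent\emph{Step 4: conclusion.}
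Let $P=s^{-1}(0)$ with $k$ large. We examine $G|_P$ in three regions, which cover $P$.

In $Z_{2\rho}$, condition \eqref{eq:nearZ} shows that $P$ is smooth and that $\pi|_P$ is a local diffeomorphism. Each tangent space of $P$ is the graph, over the horizontal space, of a uniformly bounded map that is complex linear up to $O(k^{-1/2})$. Hence $\Omega|_P$ tames the complex structure pulled back from $S$. For this structure $G|_P=g\circ\pi|_P$ is holomorphic, with nondegenerate critical points.

In the $\epsilon$-ball about $x\in\Delta$, we have $P=\{\widehat\varphi=0\}$. Since $\partial\widehat\varphi/\partial w\neq0$, this is a smooth $J_x$-complex hypersurface, and $\Omega$ tames $J_x$. The function $w|_P$ is holomorphic. Its critical points are the points of $P$ where all the $\partial\widehat\varphi/\partial z_i$ vanish. They are nondegenerate, because the Hessian of $\widehat\varphi$ in the variables $z_i$ is invertible.

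In these two regions the fibers of $G|_P$ are complex, hence symplectic, at all regular points. At the remaining points of $P$, the norm of $\partial s|_W$ is uniformly bounded below, whereas $\delbar s=O(k^{-1/2})$. So the kernel of $\nabla s|_W$ is a symplectic subspace of codimension two in $W$. This means that $G|_P$ is a submersion with symplectic fibers there.

The same lower bounds show that $s$ is uniformly transverse on $M$. By (D4), $P$ is a connected symplectic submanifold. Finally, $s|_{M_0}$ is asymptotically holomorphic and uniformly transverse on the $2n$-manifold $M_0$. Thus $t_0$ is a regular value of $G|_P$, and (D4) shows that $(M_0,F)$ is $(n-1)$-connected.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:precise}:}
Take $P$ as in Proposition \ref{prop:P}, with $\om=\Omega|_P$. Near each critical point, add to $G|_P$ a small constant multiple of a cut-off function that equals one near that point and is supported away from $F$. For suitable constants, the critical values become distinct. The cut-off functions vary only on a compact set of regular points, where having symplectic fibers is an open condition. So we obtain a symplectic Lefschetz fibration $f$, homotopic to $G|_P$, with $f^{-1}(t_0)=F$.

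The class $[\om]=h_2+[\tau]$ is pulled back from $N$. This manifold is aspherical, being a bundle over a torus with aspherical fiber. Hence $[\om]$ vanishes on $\pi_2(P)$.

For $1\leq j\leq n-2$, put
$$Y_j=y\cup a_1\cup\dots\cup a_{j-1}\in H^j(P).$$
By \eqref{eq:uc}, \eqref{eq:c} and Proposition \ref{prop:N}(iii),
$$y\cup u=\sum_{i=1}^r m_i\,y\cup a_i\cup b_i=0.$$
Thus $Y_j\cup u=0$.

It remains to see that $Y_j$ is nonzero on $F$. Since $(M_0,F)$ is $(n-1)$-connected, the restriction $H^j(M_0)\to H^j(F)$ is injective, and it suffices to work on $M_0$.

Let $K\subset A$ be the real subtorus of dimension $j-1$ spanned by the basis vectors of $\pi_1(A)$ dual to $a_1,\dots,a_{j-1}$. All the $b_i$ vanish on $K$, so $c$ does too, and the $\C^*$-bundle $E_0\to A$ has a section over $K$. By Proposition \ref{prop:S}, this section is homotopic to a map $K\to S_0$. The pull-back of $M_0\to S_0$ under this map has trivial holonomy, by Proposition \ref{prop:N}(ii). We therefore obtain a map $K\times\Sigma\to M_0$. Under it, $Y_j$ pulls back, up to sign, to the product of the orientation class of $K$ with $y|_\Sigma$. This product is nonzero. \qed

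\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}:}
Apply Lemma \ref{lem:criterion}(b) to the classes $Y_j$ of Theorem \ref{thm:precise}. As $j$ runs from $1$ to $n-2$, the degree $j+1$ runs from $2$ to $n-1$, and the degree $2n-2-j$ runs from $2n-3$ down to $n$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:sharp}:}
The degrees $0$, $1$ and $2n-2$ are covered by Lemma \ref{lem:criterion}(a). For $n=2$ there are no others. For $n\geq3$ the remaining degrees are excluded by Theorem \ref{thm:main}. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:leray}:}
Applied to $Y_1$, the proof of Lemma \ref{lem:criterion}(b) gives a class $\tilde x\in H^2(P_+)$ whose restriction $x$ to $F$ does not extend to $P$. The class $\tilde x$ defines a section of $R^2f_*\Q$ over $S^2\setminus D$. This sheaf is constant over $\overline D$, so the section extends to $S^2$, with value $x$ at $t_0$. The edge homomorphism
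$$H^2(P)\longrightarrow H^0(S^2;R^2f_*\Q)$$
is therefore not onto, and the spectral sequence does not degenerate at $E_2$. A splitting of $Rf_*\Q$ into its cohomology sheaves would force it to degenerate. \qed

\end{document}
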